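\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\mcH}{\mathcal{H}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\scrH}{\mathscr{H}}
\newcommand{\Kphi}{\mathcal{K}_{\Phi}}
\newcommand{\SEE}{\mathcal{S}_2(E,E_*)}
\newcommand{\ip}[2]{\left\langle #1, #2 \right\rangle}

\title[Agler Decompositions by Minimization]{Canonical Agler Decompositions by Minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Agler decomposition, bidisk, Schur class, Schur complement, transfer function, analytic extension}
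\subjclass[2020]{Primary 47B32; Secondary 47A57, 46E22, 32D15}

\begin{document}

\begin{abstract}
Bickel and Knese used two-evolution scattering systems to describe all Agler decompositions of a Schur function on the bidisk, to decide when the associated Hilbert spaces extend analytically across the torus, and to build a canonical coisometric realization. We give short proofs of these three theorems in their original generality. The extremal decompositions come from minimizing one quadratic form over preimages under a backward shift. The analytic extension comes from one explicit series, estimated by one-variable methods. Neither scattering theory nor the edge-of-the-wedge theorem is needed.
\end{abstract}

\maketitle

\section{Introduction}

Fix separable Hilbert spaces $E$ and $E_*$. A holomorphic function $\Phi:\D^2\to\mathcal{L}(E,E_*)$ belongs to the \emph{Schur class} $\SEE$ if all of its values are contractions. Much of the theory of this class rests on the following kind of formula.

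\begin{defn}
Let $\M=\M_1\oplus\M_2$ be a Hilbert space and put $\mcE_z=z_1P_{\M_1}+z_2P_{\M_2}$ for $z\in\C^2$. A contraction
\[
U=\begin{bmatrix}A&B\\ C&D\end{bmatrix}:\M\oplus E\to\M\oplus E_*
\]
is a \emph{transfer function realization} of $\Phi$ with \emph{state space} $\M$ if $\Phi(z)=D+C(I-\mcE_zA)^{-1}\mcE_zB$ on $\D^2$. It is \emph{coisometric} if $U^*$ is an isometry.
\end{defn}

Agler \cite{ag90} obtained such realizations by showing that each $\Phi\in\SEE$ has a pair of \emph{Agler kernels}. These are positive kernels $K_1,K_2:\D^2\times\D^2\to\mathcal{L}(E_*)$ with
\begin{equation}\label{eqn:agler}
I-\Phi(z)\Phi(w)^*=(1-z_1\bar w_1)K_2(z,w)+(1-z_2\bar w_2)K_1(z,w).
\end{equation}
His proof combines And\^o's inequality with a separation argument; see \cite{hw26} for a recent treatment by separation. Ball, Sadosky and Vinnikov \cite{bsv05} found a geometric construction inside a scattering system, together with maximal and minimal decompositions. Bickel and Knese \cite{bk16} turned these into two distinguished pairs of Agler kernels, $(K_1^{max},K_2^{min})$ and $(K_1^{min},K_2^{max})$, and a positive kernel
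\begin{equation}\label{eqn:G}
G=\frac{K_1^{max}-K_1^{min}}{1-z_1\bar w_1}=\frac{K_2^{max}-K_2^{min}}{1-z_2\bar w_2}.
\end{equation}
They then proved the three theorems displayed below.

Parts of this theory already have more elementary treatments. For inner $\Phi$, one can work with closed subspaces of the Hardy space \cite{bic12,bk13}. For scalar or matrix valued $\Phi$, the existence of some pair of Agler kernels follows by approximation, either from the inner case \cite{bic12} or from Kummert's rational construction as developed by Knese \cite{kn21}. Those limiting arguments give existence but not the extremal kernels. Our aim is to prove all three theorems directly for general $\Phi$.

Here is the plan. Section \ref{sect:forms} rewrites \eqref{eqn:agler} as a splitting of the quadratic form $q(h)=\|h\|^2-\|T^*h\|^2$ on the Hardy space, where $T$ is multiplication by $\Phi$. In Section \ref{sect:construction} we minimize $q$ over all preimages of $h$ under powers of a backward shift. A single test function shows that this produces Agler kernels, and their extremality is built into the definition. The first theorem, \cite[Theorem 4.2]{bk16}, follows at once in Section \ref{sect:general}.

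\begin{theorem*}[\ref{thm:maxmin}]
Two positive kernels $K_1,K_2$ are Agler kernels of $\Phi\in\SEE$ exactly when
\[
K_j=K_j^{min}+(1-z_j\bar w_j)G_j,\qquad j=1,2,
\]
for some positive kernels $G_1,G_2$ whose sum is $G$.
\end{theorem*}

Section \ref{sect:extension} treats the main regularity theorem, \cite[Theorem 5.1]{bk16}. Write $\mcH(K)$ for the Hilbert space with reproducing kernel $K$. Let $X\subseteq\T^2$ be open and nonempty, with coordinate projections $X_1,X_2\subseteq\T$. Put $\E=\C\setminus\overline{\D}$, $1/\bar z=(1/\bar z_1,1/\bar z_2)$, and
\[
S=\{z\in\E^2:\Phi(1/\bar z)\text{ is not invertible}\}.
\]

\begin{theorem*}[\ref{thm:extension}]
For square matrix valued $\Phi\in\SEE$, these conditions are equivalent.
\begin{itemize}
\item[$(i)$] $\Phi$ has a continuous extension to $\D^2\cup X$ that is unitary on $X$.
\item[$(ii)$] For at least one pair of Agler kernels, all functions in $\mcH(K_1)$ and $\mcH(K_2)$ have continuous extensions to $\D^2\cup X$.
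\item[$(iii)$] $\Phi$ continues analytically to a domain
\[
\Omega\supseteq\D^2\cup X\cup(X_1\times\D)\cup(\D\times X_2)\cup(\E^2\setminus S)
\]
such that, for every pair of Agler kernels, all functions in $\mcH(K_1)$ and $\mcH(K_2)$ continue analytically to $\Omega$, and evaluation at each point of $\Omega$ is bounded on both spaces.
\end{itemize}
\end{theorem*}

The proof in \cite{bk16} first places every $\mcH(K_j)$ inside a space defined by the scattering system. It then uses the continuous and distributional edge-of-the-wedge theorems and a further continuation theorem of Rudin, and it inspects their proofs to get bounded evaluations. We instead continue the evaluation operator itself, by a series that converges near $X$ and along the adjacent faces at the same time. The tools are Schwarz reflection in one variable, Cauchy's formula, and the Poisson inequality for subharmonic functions.

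Section \ref{sect:tfr} proves \cite[Theorem 5.4]{bk16}, which settled a question of Ball and Bolotnikov \cite{bb12}.

\begin{theorem*}[\ref{thm:tfr}]
For each $\Phi\in\SEE$, the pair $(K_1^{max},K_2^{min})$ has exactly one canonical colligation. It is a coisometric transfer function realization of $\Phi$ with state space $\mcH(K_2^{min})\oplus\mcH(K_1^{max})$.
\end{theorem*}

Several ideas are borrowed. Our infimum is a limit of Schur complements, modeled on Willems' \emph{required supply} for a dissipative system \cite{wil72,bgt18}. Schur complements play a similar extremal role in the factorization theory of Dritschel and Woerdeman \cite{dw05}. The series in Section \ref{sect:extension} is the Euler transform classically used to test a boundary point for regularity \cite[Chapter VII]{tit39}. Bounding the terms of a series by subharmonicity goes back to Hartogs, and Pascoe \cite{pas17} uses slices and homogeneous polynomials for a related continuation problem. From \cite{bk16} we keep the algebra in Section \ref{sect:general}, the use of uniform boundedness in $(ii)\Rightarrow(i)$, and the first reduction in Theorem \ref{thm:tfr}.

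No result of \cite{bk16} is assumed, and neither is Agler's theorem or And\^o's inequality. The appendix checks that our kernels are the ones defined in \cite{bk16}; nothing else depends on it.

\tableofcontents

\section{Quadratic Forms on the Hardy Space}\label{sect:forms}

\subsection{Notation}
Fix $\Phi\in\SEE$. Let $H^2(E)$ and $H^2(E_*)$ be the vector valued Hardy spaces of $\D^2$, and let $k_w(z)=(1-z_1\bar w_1)^{-1}(1-z_2\bar w_2)^{-1}$. On either space, $Z_j$ denotes multiplication by $z_j$, so $Z_j^*$ is a backward shift. The operators $Z_1,Z_1^*$ commute with $Z_2,Z_2^*$. Multiplication by $\Phi$ is a contraction $T:H^2(E)\to H^2(E_*)$, and
\[
T^*Z_j^*=Z_j^*T^*,\qquad T^*k_wv=k_w\Phi(w)^*v,\qquad Z_j^*k_wv=\bar w_jk_wv .
\]

\subsection{Forms and Kernels}
By a \emph{form} we mean a function $a(h)=\ip{Lh}{h}$ on $H^2(E_*)$, with $L$ bounded and self-adjoint. Its \emph{kernel} is defined by $K_a(\cdot,w)v=Lk_wv$. Thus
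\[
a\Big(\sum_i k_{w^i}v_i\Big)=\sum_{i,l}\ip{K_a(w^i,w^l)v_l}{v_i}.
\]
These finite sums are dense in $H^2(E_*)$. Hence $K_a$ determines $a$, and $a\ge0$ exactly when $K_a$ is a positive kernel. Likewise, if $K$ and $K_a-K$ are both positive kernels, then $K$ is the kernel of a form. The form $h\mapsto a(Z_j^*h)$ has kernel $z_j\bar w_jK_a$.

\begin{rem}\label{rem:range}
Let $R$ be a bounded operator from a Hilbert space into $H^2(E_*)$. Give its range the norm $\|f\|=\min\{\|u\|:Ru=f\}$. Since $\ip{Ru}{k_wv}=\ip{u}{R^*k_wv}$ and $R^*k_wv\perp\ker R$, this \emph{operator range} is $\mcH(K_a)$ for $a(h)=\|R^*h\|^2$. Taking $R=L^{1/2}$ shows that for every form $a\geq 0$ we have $\mcH(K_a)\subseteq H^2(E_*)$ and
\begin{equation}\label{eqn:cs}
|\ip{f}{h}_{H^2}|^2\le\|f\|^2_{\mcH(K_a)}\,a(h),\qquad f\in\mcH(K_a),\ h\in H^2(E_*).
\end{equation}
\end{rem}

\begin{defn}
A form $a$ is \emph{$j$-decreasing} if $0\le a(Z_j^*h)\le a(h)$ for all $h$. Equivalently, $K_a$ and $(1-z_j\bar w_j)K_a$ are positive kernels.
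\end{defn}

The nonnegative form $q(h)=\|h\|^2-\|T^*h\|^2$ has kernel $k_w(z)(I-\Phi(z)\Phi(w)^*)$. So \eqref{eqn:agler} says
\[
K_q=\frac{K_1}{1-z_1\bar w_1}+\frac{K_2}{1-z_2\bar w_2},
\]
and both summands are positive kernels when $K_1,K_2$ are. Therefore pairs of Agler kernels correspond exactly to splittings
\begin{equation}\label{eqn:split}
q=a_1+a_2\quad\text{with each $a_j$ a $j$-decreasing form},
\end{equation}
by the rule $K_j=(1-z_j\bar w_j)K_{a_j}$.

\section{Constructing the Extremal Kernels}\label{sect:construction}

For $j=1,2$ and $h\in H^2(E_*)$, set
\[
q_j^{(n)}(h)=\inf\{q(f):Z_j^{*n}f=h\},\qquad q_j(h)=\inf_{n\ge0}q_j^{(n)}(h).
\]

\begin{lem}\label{lem:max}
The function $q_j$ is the largest $j$-decreasing form below $q$, and
\begin{equation}\label{eqn:bellman}
q_j(h)=\inf\{q_j(g):Z_j^*g=h\}.
\end{equation}
\end{lem}

\begin{proof}
Let $R=(I-TT^*)^{1/2}$. Then $q_j^{(n)}(h)$ is the squared distance from $RZ_j^nh$ to the subspace $R(\ker Z_j^{*n})$, so $q_j^{(n)}$ is a nonnegative form. From $T^*f=Z_j^*T^*Z_jf$ we get $q(Z_jf)\le q(f)$, and hence $q_j^{(n+1)}\le q_j^{(n)}$. As a decreasing limit of nonnegative forms, $q_j$ is a form with $0\le q_j\le q$.

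By definition, $q_j^{(n+1)}(h)=\inf\{q_j^{(n)}(g):Z_j^*g=h\}$. Taking the infimum over $n$ gives \eqref{eqn:bellman}, which shows that $q_j$ is $j$-decreasing. Finally, if $a\le q$ is $j$-decreasing and $Z_j^{*n}f=h$, then $a(h)\le a(f)\le q(f)$. Thus $a\le q_j$.
\end{proof}

The next lemma is the key step.

\begin{lem}\label{lem:key}
The form $q-q_1$ is $2$-decreasing, and $q-q_2$ is $1$-decreasing.
\end{lem}

\begin{proof}
By symmetry it is enough to treat $q-q_1$, which is nonnegative. On either Hardy space let $P=I-Z_2Z_2^*$, the projection that sets $z_2=0$. Since $T^*Z_2^*=Z_2^*T^*$, every $g\in H^2(E_*)$ satisfies
\begin{equation}\label{eqn:drop}
q(g)-q(Z_2^*g)=\|Pg\|^2-\|PT^*g\|^2.
\end{equation}
Fix $h$, and take any $n$ and $f$ with $Z_1^{*n}f=Z_2^*h$. Consider the test function
\[
g=Z_2f+Z_1^nPh .
\]
Then $Z_2^*g=f$, $Z_1^{*n}g=h$ and $\|Pg\|=\|Ph\|$. Moreover $PT^*h=Z_1^{*n}PT^*g$, so $\|PT^*h\|\le\|PT^*g\|$. Applying \eqref{eqn:drop} to $g$ and to $h$ gives $q(g)-q(f)\le q(h)-q(Z_2^*h)$. Therefore
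\[
q_1(h)\le q(g)\le q(f)+q(h)-q(Z_2^*h).
\]
The infimum of $q(f)$ over all such $n$ and $f$ is $q_1(Z_2^*h)$. Rearranging gives $(q-q_1)(Z_2^*h)\le(q-q_1)(h)$.
\end{proof}

\begin{defn}\label{defn:kernels}
The \emph{canonical kernels} of $\Phi$ are
\begin{align*}
K_1^{max}&=(1-z_1\bar w_1)K_{q_1},& K_2^{min}&=(1-z_2\bar w_2)K_{q-q_1},\\
K_2^{max}&=(1-z_2\bar w_2)K_{q_2},& K_1^{min}&=(1-z_1\bar w_1)K_{q-q_2},
\end{align*}
and $G=K_{q_1+q_2-q}$.
\end{defn}

By the two lemmas, $q=q_1+(q-q_1)$ and $q=(q-q_2)+q_2$ are splittings as in \eqref{eqn:split}. So $(K_1^{max},K_2^{min})$ and $(K_1^{min},K_2^{max})$ are Agler kernels of $\Phi$, which in particular proves Agler's theorem. Maximality of $q_2$ gives $q-q_1\le q_2$, so $G$ is a positive kernel. Formula \eqref{eqn:G} holds by definition.

\section{Arbitrary Agler Kernels}\label{sect:general}

\begin{thm}\label{thm:maxmin}
Two positive kernels $K_1,K_2:\D^2\times\D^2\to\mathcal{L}(E_*)$ are Agler kernels of $\Phi\in\SEE$ exactly when
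\begin{equation}\label{eqn:param}
K_j=K_j^{min}+(1-z_j\bar w_j)G_j,\qquad j=1,2,
\end{equation}
for some positive kernels $G_1,G_2$ whose sum is $G$.
\end{thm}

\begin{proof}
($\Rightarrow$) Let $q=a_1+a_2$ be the splitting \eqref{eqn:split} that corresponds to $(K_1,K_2)$. By Lemma \ref{lem:max}, the forms
\[
a_1-(q-q_2)=q_2-a_2\qquad\text{and}\qquad a_2-(q-q_1)=q_1-a_1
\]
are nonnegative. They add up to $q_1+q_2-q$. Take $G_1$ and $G_2$ to be their kernels.

($\Leftarrow$) From \eqref{eqn:param} we get
\[
\frac{K_1}{1-z_1\bar w_1}+\frac{K_2}{1-z_2\bar w_2}=K_{q-q_2}+K_{q-q_1}+G=K_q .\qedhere
\]
\end{proof}

\begin{rem}
In the arXiv version of \cite{bk16}, positivity of $K_1,K_2$ is assumed in the proof of ($\Leftarrow$) rather than in the statement. It cannot be dropped. For $\Phi=z_1^2z_2$ one finds $K_1^{min}=z_1^2\bar w_1^2$ and $G=1+z_1\bar w_1$. The choice $G_1=1$ then gives $K_1=1-z_1\bar w_1+z_1^2\bar w_1^2$, which is not a positive kernel.
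\end{rem}

\section{Applications}

Both remaining theorems use the standard lurking isometry \cite{ag90,bb12}. Given any Agler kernels $(K_1,K_2)$, let $\M=\mcH(K_2)\oplus\mcH(K_1)$, so that $\mcE_z(f_2,f_1)=(z_1f_2,z_2f_1)$ with $z_1,z_2$ acting as scalars. Define the evaluation operator
\[
F(z):\M\to E_*,\qquad F(z)(f_2,f_1)=f_2(z)+f_1(z).
\]
Then $F(w)^*v=(K_2(\cdot,w)v,K_1(\cdot,w)v)$, and \eqref{eqn:agler} becomes
\begin{equation}\label{eqn:model}
I-\Phi(z)\Phi(w)^*=F(z)(I-\mcE_z\mcE_w^*)F(w)^*.
\end{equation}
This identity says that
\[
V:\begin{bmatrix}\mcE_w^*F(w)^*v\\ v\end{bmatrix}\mapsto\begin{bmatrix}F(w)^*v\\ \Phi(w)^*v\end{bmatrix},\qquad w\in\D^2,\ v\in E_*,
\]
defines an isometry from the closed span $\mathcal{D}_V\subseteq\M\oplus E_*$ of the vectors on the left into $\M\oplus E$. A \emph{canonical colligation} for $(K_1,K_2)$ is a contraction $U:\M\oplus E\to\M\oplus E_*$ such that $U^*$ extends $V$.

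Let $U$ be the canonical colligation with $U^*=0$ on $\mathcal{D}_V^\perp$, and call its blocks $A,B,C,D$. Taking adjoints in the definition of $V$ gives $\begin{bmatrix}F(z)\mcE_z&I\end{bmatrix}U=\begin{bmatrix}F(z)&\Phi(z)\end{bmatrix}$, that is,
\begin{equation}\label{eqn:real}
F(z)=C(I-\mcE_zA)^{-1},\qquad \Phi(z)=D+F(z)\mcE_zB .
\end{equation}
So $U$ is a transfer function realization of $\Phi$. In addition, $UV$ is the identity on $\mathcal{D}_V$. The first row of that identity is $AF(w)^*+B\Phi(w)^*=\mcE_w^*F(w)^*$, or
\begin{equation}\label{eqn:back}
F(z)(\mcE_z-A^*)=\Phi(z)B^*.
\end{equation}

\subsection{Analytic Extensions}\label{sect:extension}

\begin{thm}\label{thm:extension}
Let $\Phi\in\SEE$ be square matrix valued and let $X\subseteq\T^2$ be open and nonempty. Then conditions $(i)$, $(ii)$ and $(iii)$ of the introduction are equivalent.
\end{thm}

\begin{proof}
$(i)\Rightarrow(iii)$. Take any pair of Agler kernels. It suffices to continue $\Phi$ and the operator valued function $F$ holomorphically to a suitable domain that depends only on $\Phi$ and $X$. Indeed, $F(z)(f_2,0)$ and $F(z)(0,f_1)$ then continue $f_2\in\mcH(K_2)$ and $f_1\in\mcH(K_1)$, and evaluation at $z$ has norm at most $\|F(z)\|$.

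Fix $x\in X$. After rotating the variables we may assume $x=(1,1)$. Writing $I-\mcE_zA=(1+z_1)I-(z_1I+\mcE_zA)$ in \eqref{eqn:real} suggests the series
\begin{equation}\label{eqn:series}
\sum_{n=0}^\infty\frac{Q_n(z)}{(1+z_1)^{n+1}},\qquad Q_n(z)=C(z_1I+\mcE_zA)^n .
\end{equation}
Each $Q_n$ is a homogeneous polynomial of degree $n$, and $\|Q_n\|\le2^n$ on $\T^2$. We first improve this bound near $x$.

\medskip
\noindent\textbf{Claim 1.} \emph{There are an open arc $J\subseteq\T$ centered at $1$ and constants $M\ge1$ and $0<\theta<1$, all independent of the Agler kernels, such that $\|Q_n(1,\tau)\|\le M(2\theta)^n$ for $\tau\in J$ and $n\ge0$.}
\medskip

For $\tau\in\T$ put $\varphi_\tau(\lambda)=\Phi(\lambda,\lambda\tau)$. By \eqref{eqn:model}, for $\lambda,\mu\in\D$,
\[
F(\lambda,\lambda\tau)F(\mu,\mu\tau)^*=\frac{I-\varphi_\tau(\lambda)\varphi_\tau(\mu)^*}{1-\lambda\bar\mu}=:\kappa_\tau(\lambda,\mu).
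\]
The right side involves only $\Phi$. Since $F(\lambda,\lambda\tau)=\sum_m\lambda^mC(\mcE_{(1,\tau)}A)^m$, the binomial theorem shows that $Q_n(1,\tau)$ is the constant Laurent coefficient of $(1+\lambda^{-1})^nF(\lambda,\lambda\tau)$. Hence, with $\Gamma$ the circle $|\lambda|=\frac12$,
\begin{equation}\label{eqn:contour}
Q_n(1,\tau)Q_n(1,\tau)^*=\frac1{4\pi^2}\int_\Gamma\int_\Gamma\Big(1+\frac1\lambda\Big)^n\Big(1+\frac1{\bar\mu}\Big)^n\kappa_\tau(\lambda,\mu)\frac{d\lambda}{\lambda}\frac{d\bar\mu}{\bar\mu}.
\end{equation}

By $(i)$ we can choose $J$ and a small open disk $\Delta\ni1$, invariant under $\lambda\mapsto1/\bar\lambda$, with the following property. For all $\tau\in J$, the function $\varphi_\tau$ is continuous and invertible on $\Delta\cap\overline{\D}$, with $\|\varphi_\tau^{-1}\|\le2$ there, and it is unitary on $\Delta\cap\T$. The Schwarz reflection $\varphi_\tau(\lambda)=(\varphi_\tau(1/\bar\lambda)^*)^{-1}$ extends $\varphi_\tau$ holomorphically to $O=\D\cup\Delta$, with $\|\varphi_\tau\|\le2$.

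It follows that $\kappa_\tau$ is holomorphic in $(\lambda,\bar\mu)$ for $\lambda,\mu\in O$, and is locally bounded there uniformly in $\tau\in J$. This is clear where $\lambda\bar\mu\ne1$. The remaining points lie in $\Delta\times\Delta$, where
\[
\kappa_\tau(\lambda,\mu)=\frac{\varphi_\tau(1/\bar\mu)-\varphi_\tau(\lambda)}{1/\bar\mu-\lambda}\cdot\frac{\varphi_\tau(\mu)^*}{\bar\mu},
\]
and Cauchy's formula for the difference quotient gives both assertions.

The closed disk with diameter $[-\frac12,1]$ lies in $O$. So does the closed disk with diameter $[-\frac12,1+\varepsilon]$, for some $\varepsilon>0$. By Cauchy's theorem we may replace $\Gamma$ in \eqref{eqn:contour} by the boundary of the latter disk. Now $|1+\lambda|\ge2|\lambda|$ holds only on the closed disk with diameter $[-\frac13,1]$, which the new contour misses. Thus $|1+1/\lambda|\le2\theta$ on that contour for some $\theta<1$, and \eqref{eqn:contour} gives $\|Q_n(1,\tau)\|^2\le M^2(2\theta)^{2n}$.

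\medskip
\noindent\textbf{Claim 2.} \emph{$F$ continues holomorphically to a domain $\Omega_0$ that contains $\D^2\cup X\cup(X_1\times\D)\cup(\D\times X_2)$ and is independent of the Agler kernels.}
\medskip

Let $\omega$ be the indicator function of $J$ on $\T$, extended to $\D$ by its Poisson integral. As a function on $\overline{\D}$, it is continuous and positive at each point of $\D\cup\{1\}$. For $t\in\T$, homogeneity gives $\|Q_n(t,1)\|=\|Q_n(1,\bar t)\|$. So Claim 1, the symmetry of $J$, and the bound $2^n$ show that
\[
\|Q_n(1,t)\|,\ \|Q_n(t,1)\|\le M\big(2\theta^{\omega(t)}\big)^n
\]
for $t\in\T$. The logarithms of the two norms are subharmonic in $t$, so the Poisson inequality extends these bounds to all $t\in\overline{\D}$. For $z\neq 0$, let $t(z)$ be one of the ratios $z_2/z_1$, $z_1/z_2$ that lies in $\overline{\D}$. By homogeneity, when $z_1\ne-1$,
\[
\frac{\|Q_n(z)\|}{|1+z_1|^n}\le M\rho(z)^n,\qquad \rho(z)=\frac{2\max(|z_1|,|z_2|)}{|1+z_1|}\,\theta^{\omega(t(z))}.
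\]

Let $p=(1,p_2)$ with $p_2\in\D\cup\{1\}$. As $z\to p$ we have $\rho(z)\to\theta^{\omega(p_2)}<1$. Hence \eqref{eqn:series} converges uniformly in norm on an open ball $N_p$ centered at $p$, whose radius depends only on $p$, $J$ and $\theta$. Because
\[
Q_n(z)(I-\mcE_zA)=(1+z_1)Q_n(z)-Q_{n+1}(z),
\]
the series multiplied on the right by $I-\mcE_zA$ telescopes to $C$. By \eqref{eqn:real}, its sum equals $F$ on $N_p\cap\D^2$.

Varying $x$ and exchanging the variables, we obtain such a ball and such a continuation at every $p\in X\cup(X_1\times\D)\cup(\D\times X_2)$. If two of the balls meet, their intersection is convex and contains a point of the segment joining their centers. That point lies in $\overline{\D}^2$, so the intersection meets $\D^2$, and the two continuations agree on the whole intersection. Take $\Omega_0=\D^2\cup\bigcup_pN_p$.

\medskip
\noindent\textbf{Claim 3.} \emph{$\Omega=\Omega_0\cup(\E^2\setminus S)$ is a domain to which $\Phi$ and $F$ continue holomorphically.}
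\medskip

The second formula in \eqref{eqn:real} continues $\Phi$ to $\Omega_0$. By the identity theorem, \eqref{eqn:model} and \eqref{eqn:back} hold for all $z\in\Omega_0$ and $w\in\D^2$. For $z\in\Omega_0\cap\E^2$, the choice $w=1/\bar z$ makes the right side of \eqref{eqn:model} vanish. Also $\mcE_z-A^*$ is invertible for every $z\in\E^2$, since $\|\mcE_z^{-1}A^*\|<1$. Thus each $z\in\Omega_0\cap\E^2$ lies outside $S$ and satisfies
\[
\Phi(z)=\big(\Phi(1/\bar z)^*\big)^{-1},\qquad F(z)=\Phi(z)B^*(\mcE_z-A^*)^{-1}.
\]
These formulas define holomorphic functions on all of $\E^2\setminus S$, so they continue $\Phi$ and $F$ to $\Omega$.

Since $X$ is nonempty, so is $\Omega_0\cap\E^2$. Therefore $S$ is the zero set in $\E^2$ of a holomorphic function, $\det\Phi(1/\bar z)^*$, that is not identically zero. It follows that $\E^2\setminus S$ is connected and meets $\Omega_0$. Hence $\Omega$ is connected, and $(iii)$ is proved.

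\medskip
$(iii)\Rightarrow(ii)$. This holds because Agler kernels exist.

\medskip
$(ii)\Rightarrow(i)$. Use the pair of kernels given by $(ii)$. For $e\in E$, write $Be=(b_2,b_1)$ with $b_j\in\mcH(K_j)$. By \eqref{eqn:real}, $\Phi(z)e=De+z_1b_2(z)+z_2b_1(z)$, so $\Phi$ extends continuously to $X$. If $z^n\to x\in X$ with $z^n\in\D^2$, then $F(z^n)$ converges strongly, so $\sup_n\|F(z^n)\|<\infty$ by uniform boundedness. Put $z=w=z^n$ in \eqref{eqn:model} and let $n\to\infty$ to get $\Phi(x)\Phi(x)^*=I$. Being square, $\Phi(x)$ is unitary.
\end{proof}

\subsection{Coisometric Realizations}\label{sect:tfr}
Now $E$ and $E_*$ are again arbitrary separable Hilbert spaces.

\begin{thm}\label{thm:tfr}
For each $\Phi\in\SEE$, the pair $(K_1^{max},K_2^{min})$ has exactly one canonical colligation. It is a coisometric transfer function realization of $\Phi$ with state space $\mcH(K_2^{min})\oplus\mcH(K_1^{max})$.
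\end{thm}

\begin{proof}
It is enough to show $\mathcal{D}_V=\M\oplus E_*$, since then $U^*$ must be the isometry $V$. If $(f_2,f_1,v)\perp\mathcal{D}_V$, then
\[
w_1f_2(w)+w_2f_1(w)+v=0\qquad\text{for all }w\in\D^2.
\]
Setting $w=0$ gives $v=0$. Setting $w_1=0$ then gives $f_1(0,\cdot)=0$, so $f_1=Z_1u$ with $u\in H^2(E_*)$. Recall that $K_1^{max}$ is the kernel of the form $g\mapsto q_1(g)-q_1(Z_1^*g)$. For any $g$ with $Z_1^*g=u$, inequality \eqref{eqn:cs} yields
\[
\|u\|^4=|\ip{f_1}{g}_{H^2}|^2\le\|f_1\|^2_{\mcH(K_1^{max})}\big(q_1(g)-q_1(u)\big).
\]
By \eqref{eqn:bellman}, the infimum of the right side over such $g$ is zero. So $u=0$, and hence $f_1=f_2=0$.
\end{proof}

\section{Appendix: Comparison with the Scattering Model}

We recall how \cite{bk16} defines the canonical kernels and check that Definition \ref{defn:kernels} agrees with it.

Write $L^2$ and $H^2$ for the spaces on $\T^2$ with values in $E$ or $E_*$, as appropriate. Let $L^2_{-+}$ consist of the functions with Fourier support in $\{n_1<0\le n_2\}$. Let $\scrH$ be the operator range of $W^{1/2}$, where
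\[
W=\begin{bmatrix}I&\Phi\\ \Phi^*&I\end{bmatrix}\quad\text{on }L^2(E_*)\oplus L^2(E).
\]
Put $[y,x]=W(y,x)$. Then $\ip{(f,g)}{[y,x]}_{\scrH}=\ip{f}{y}+\ip{g}{x}$ for $(f,g)\in\scrH$, and $Z_1,Z_2$ act unitarily on $\scrH$. Define
\begin{align*}
\Kphi&=\{(f,g)\in\scrH:f\in H^2,\ g\perp H^2\},\\
S_1^{max}&=\{\xi\in\Kphi:Z_1^n\xi\in\Kphi\text{ for all }n\ge0\},\\
S_2^{min}&=\text{closure of }\{P_{\Kphi}[0,x]:x\in L^2_{-+}\},
\end{align*}
and define $S_2^{max},S_1^{min}$ symmetrically. A vector $(f,g)\in\Kphi$ lies in $S_1^{max}$ exactly when $g\perp L^2_{-+}$. Hence $\Kphi=S_1^{max}\oplus S_2^{min}$, and likewise $\Kphi=S_1^{min}\oplus S_2^{max}$.

For $x\in L^2_{-+}$, let $y$ be the component of $\Phi x\in H^2\oplus L^2_{-+}$ in $L^2_{-+}$. Then $[-y,x]=(\Phi x-y,x-\Phi^*y)\in S_2^{max}$ and $[y,0]\perp\Kphi$, so $P_{\Kphi}[0,x]=[-y,x]$. The map $x\mapsto y$ commutes with $Z_2$. Thus $S_2^{min}$ is a $Z_2$-invariant subspace of $S_2^{max}$, and similarly for $S_1^{min}$.

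For a closed subspace $\N\subseteq\Kphi$, let $H_{\N}$ be the operator range of the map $(f,g)\mapsto f$ on $\N$. In \cite{bk16}, the kernels $K_j^{max}$, $K_j^{min}$ and $G$ are the reproducing kernels of $H_{\N}$ for $\N$ equal to
\[
S_j^{max}\ominus Z_jS_j^{max},\qquad S_j^{min}\ominus Z_jS_j^{min},\qquad S_1^{max}\ominus S_1^{min},
\]
respectively.

\begin{prop}
These kernels coincide with those of Definition \ref{defn:kernels}.
\end{prop}

\begin{proof}
By Remark \ref{rem:range}, the reproducing kernel of $H_{\N}$ is the kernel of the form $a_{\N}(h)=\|P_{\N}[h,0]\|^2_{\scrH}$. These forms add over orthogonal sums. The spaces
\[
\N_n=\{[y,x]:y\perp H^2,\ x\in\bar z_1^nH^2\}^\perp
\]
decrease from $\N_0=\Kphi$, and their intersection is $S_1^{max}$. We have
\[
\|[h+y,x]\|^2_{\scrH}=\|h+y\|^2+2\operatorname{Re}\ip{\Phi^*(h+y)}{x}+\|x\|^2 .
\]
Computing $a_{\N_n}(h)$ as a squared distance and minimizing first over $x$ gives
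\[
a_{\N_n}(h)=\inf_{y\perp H^2}\Big(\|h+y\|^2-\|P_{\bar z_1^nH^2}\Phi^*(h+y)\|^2\Big).
\]
A component of $y$ orthogonal to $\bar z_1^nH^2$ increases the first term and leaves the second unchanged, so we may omit it. Then $f=z_1^n(h+y)$ runs through the solutions of $Z_1^{*n}f=h$ in $H^2$, and the expression in parentheses is $q(f)$. Thus $a_{\N_n}=q_1^{(n)}$.

Taking $n=0$, letting $n\to\infty$, and using symmetry, we find $a_{\Kphi}=q$ and $a_{S_j^{max}}=q_j$. By additivity, the forms of $S_2^{min}$, $S_1^{min}$ and $S_1^{max}\ominus S_1^{min}$ are $q-q_1$, $q-q_2$ and $q_1+q_2-q$. Finally, suppose $Z_j\N\subseteq\N$. Since $\bar z_jh-Z_j^*h\perp H^2$, where $Z_j^*$ is still the backward shift on $H^2$,
\[
a_{Z_j\N}(h)=\|P_{\N}[\bar z_jh,0]\|^2_{\scrH}=a_{\N}(Z_j^*h).
\]
So passing from $\N$ to $\N\ominus Z_j\N$ multiplies the kernel by $1-z_j\bar w_j$, as required.
\end{proof}

\begin{thebibliography}{99}

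\bibitem{ag90} J.~Agler, \emph{On the representation of certain holomorphic functions defined on a polydisc}, Oper. Theory Adv. Appl. \textbf{48} (1990), 47--66.

\bibitem{bb12} J.~A. Ball and V.~Bolotnikov, \emph{Canonical transfer-function realization for Schur--Agler-class functions of the polydisk}, Oper. Theory Adv. Appl. \textbf{218} (2012), 75--122.

\bibitem{bgt18} J.~A. Ball, G.~J. Groenewald and S.~ter Horst, \emph{Standard versus Bounded Real Lemma with infinite-dimensional state space II: The storage function approach}, arXiv:1804.08505.

\bibitem{bsv05} J.~A. Ball, C.~Sadosky and V.~Vinnikov, \emph{Scattering systems with several evolutions and multidimensional input/state/output systems}, Integral Equations Operator Theory \textbf{52} (2005), 323--393.

\bibitem{bic12} K.~Bickel, \emph{Fundamental Agler decompositions}, Integral Equations Operator Theory \textbf{74} (2012), 233--257.

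\bibitem{bk13} K.~Bickel and G.~Knese, \emph{Inner functions on the bidisk and associated Hilbert spaces}, J. Funct. Anal. \textbf{265} (2013), 2753--2790.

\bibitem{bk16} K.~Bickel and G.~Knese, \emph{Canonical Agler decompositions and transfer function realizations}, Trans. Amer. Math. Soc. \textbf{368} (2016), 6293--6324. Theorem numbers refer to arXiv:1312.0177.

\bibitem{dw05} M.~A. Dritschel and H.~J. Woerdeman, \emph{Outer factorizations in one and several variables}, Trans. Amer. Math. Soc. \textbf{357} (2005), 4661--4679.

\bibitem{hw26} M.~Hartz and Y.~Wang, \emph{On the Schur--Agler norm}, arXiv:2602.14047.

\bibitem{kn21} G.~Knese, \emph{Kummert's approach to realization on the bidisk}, arXiv:1907.13191.

\bibitem{pas17} J.~E. Pascoe, \emph{The wedge-of-the-edge theorem: edge-of-the-wedge type phenomenon within the common real boundary}, arXiv:1709.05986.

\bibitem{tit39} E.~C. Titchmarsh, \emph{The Theory of Functions}, 2nd ed., Oxford University Press, 1939.

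\bibitem{wil72} J.~C. Willems, \emph{Dissipative dynamical systems, Part I: General theory}, Arch. Rational Mech. Anal. \textbf{45} (1972), 321--351.

\end{thebibliography}

\end{document}
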